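# A converse to the partition theorems of Rogers–Ramanujan, Göllnitz–Gordon and Schur

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider partitions whose parts differ by at least $d$ and are at least $t$, with a bound in each residue class modulo $d$ on the length of runs $n,n+d,n+2d,\dots$. We determine, for every modulus, when the generating function is a periodic infinite product, modular or not. The only identities are those of Euler, Rogers–Ramanujan, Göllnitz–Gordon, Lebesgue and Schur, with their dilations. If an arbitrary finite set of parts is excluded, then at most seven types of gap condition can give a product, and one of them is that of Göllnitz's "big" theorem.

## 1. Introduction and statement of results

Fix $d\in\mathbb N$ and a function $\mu:\mathbb Z\to\{1,2,\dots,\infty\}$ of period $d$ that is not identically $1$. We call a partition *admissible* if its parts differ by at least $d$, and there is no $n$ for which all of
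$$n,\ n+d,\ \dots,\ n+(\mu(n)-1)d$$
are parts. Let $f_{\mu,t}(q)$ be the generating function for admissible partitions with all parts at least $t\ge1$.

A residue class with $\mu=1$ is forbidden. We call a class *strict* if $\mu=2$, since its parts require gaps larger than $d$, and *weak* if $\mu=\infty$. If there are $r$ strict and $s$ weak classes and all others are forbidden, then $\mu$ has *type* $(r,s)$.

Andrews, Bringmann and Mahlburg [ABM] found double series for three such families: Schur's partitions ($d=3$, type $(1,2)$), and the Göllnitz–Gordon and Göllnitz partitions ($d=2$, type $(1,1)$). They then looked for further products among series of the same shape. We determine all products that come from admissible partitions.

By a *periodic product* we mean a function
$$\rho(q)\prod_{n\ge1}(1-q^n)^{-\nu(n)},\tag{1.1}$$
where $\rho\in\mathbb Q(q)^\times$ and $\nu:\mathbb N\to\mathbb Z$ is periodic. We also allow $q$ to be replaced by a positive rational power of $q$. We do not assume modularity, which would exclude the little Göllnitz identities.

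**Theorem 1.1.** *Let $\mathbf a$ and $\mathbf b$ list the strict and the weak integers in $[t,t+d)$. Then $f_{\mu,t}$ is a periodic product if and only if $\mu$ takes no values other than $1,2,\infty$ and one of the following holds.*

| | $\mathbf a$ | $\mathbf b$ | $f_{\mu,t}(q)$ |
|---|---|---|---|
| Euler | none | any single $b$ | $(-q^b;q^d)_\infty$ |
| Rogers–Ramanujan | $a\in\{d,2d\}$ | none | $1/(q^a,q^{5d-a};q^{5d})_\infty$ |
| Rogers–Ramanujan | none | $b,\ b+\frac d2$ with $b\in\{\frac d2,d\}$ | $1/(q^b,q^{5d/2-b};q^{5d/2})_\infty$ |
| Göllnitz–Gordon | $b+\frac d2$ | $b\in\{\frac d2,\frac{3d}2\}$ | $1/(q^b,q^{2d},q^{4d-b};q^{4d})_\infty$ |
| Lebesgue (little Göllnitz) | $a<2d,\ a\ne d$ | $d$ | $(-q^d;q^d)_\infty(-q^a;q^{2d})_\infty$ |
| Schur | $b_1+b_2$ | $b_1<b_2<d$ | $(-q^{b_1},-q^{b_2};q^d)_\infty$ |

The identities in the table are classical [An, Gö, Go, Sc], the last in the two-parameter form of Alladi and Gordon [AG]. The new assertion is that there are no others.

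*Remark.* The closest earlier results are the nonexistence theorems of Lehmer [Le] and Alder [Al]. They treat the case in which all classes are weak, and the case in which the multiples of $d$ are strict and the rest are weak. They do not assume periodicity, but their products must count partitions (or partitions into distinct parts) with parts from some set.

*Remark.* If $\mu=u$ on the class of $t+k$, with $0\le k<d$, and $\mu=\infty$ elsewhere, then $f_{\mu,t}$ is the double series $R(d,t,0,u,d,uk)$ of [ABM]. For $d=1$ we obtain the partitions into distinct parts without sequences of [BMN].

Our second result allows general initial conditions.

**Theorem 1.2.** *Let $E\subset\mathbb N$ be finite. If the generating function for admissible partitions with no part in $E$ is a periodic product, then $\mu$ takes no values other than $1,2,\infty$, and its type is one of*
$$(0,1),\quad(1,0),\quad(0,2),\quad(1,1),\quad(1,2),\quad(3,3),\quad(4,6).\tag{1.2}$$

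*Remark.* The first five types occur in Theorem 1.1. The sixth occurs in Göllnitz's big theorem [Gö], where $d=6$, the strict classes are $0,1,3$, and $E=\{1,3\}$. We do not know whether the seventh occurs.

Theorem 1.1 follows from a more general statement about $q$-series. Put $P_m(z):=1+z+\dots+z^{m-1}$ and $P_\infty(z):=1/(1-z)$. Let $\mathcal L$ be the linear map $z^n\mapsto q^{\binom n2}$. For $k\ge1$, $\mu_j\in\{2,\dots,\infty\}$ and $\beta_j\in\mathbb Q$, define the *staircase series*
$$F(q):=\mathcal L[\Pi],\qquad \Pi(z):=\prod_{j=1}^k\prod_{n\ge0}P_{\mu_j}\big(zq^{\beta_j+n}\big).\tag{1.3}$$
If $r$ of the $\mu_j$ equal $2$ and the other $s$ equal $\infty$, we again speak of type $(r,s)$. We then rename the first $r$ exponents $\alpha_i$ and write $F(\alpha;\beta)$. By Euler's identities,
$$F(\alpha;\beta)=\sum_{n_i,m_j\ge0}\frac{q^{\binom{\sum n_i+\sum m_j}{2}+\sum\binom{n_i}2+\alpha\cdot n+\beta\cdot m}}{\prod_i(q;q)_{n_i}\prod_j(q;q)_{m_j}} .$$

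**Theorem 1.3.** *A staircase series is a periodic product if and only if, up to the order of its exponents, it is one of the following.*

- *Type $(0,1)$, with any $\beta$.*
- *Type $(1,0)$, with $\alpha=1$ or $2$.*
- *Type $(0,2)$, with $\beta=(\frac12,1)$ or $(1,\frac32)$.*
- *Type $(1,1)$, with $\beta=1$, or with $(\alpha;\beta)=(1;\frac12)$ or $(2;\frac32)$.*
- *Type $(1,2)$, with $\alpha-\beta_1-\beta_2\in\mathbb N_0$, or with $(\alpha;\beta)=(1;\frac12,1)$ or $(2;1,\frac32)$.*

*Remark.* The series $F(\alpha;\beta)$ are Nahm sums with positive semidefinite matrices. Modular Nahm sums were classified in rank one by Terhoeven and Zagier (see [Za]), and recently in rank two [HB]. Theorem 1.3 concerns a special family, but it covers all ranks and includes non-modular products.

Our proof uses three techniques. The type is bounded by adapting to non-modular products the argument at roots of unity of Calegari, Garoufalidis and Zagier [CGZ, GZ1]. Most of the remaining types are settled by expansions at $q=1$, using the rationality test of [Za] and the observation of [GZ2] that other saddle points may dominate along non-real rays. These tests do not settle Schur's type, where we use a factorized integral of the kind studied by Garoufalidis and Kashaev [GK].

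Section 2 collects facts on $q$-series, and Section 3 passes from partitions to staircase series. Section 4 proves Theorem 1.2. Sections 5 and 6 complete the proof of Theorem 1.3.

## 2. Basic hypergeometric $q$-series

We write $(a)_n=(a;q)_n$ and $(a,b)_n=(a)_n(b)_n$.

**Lemma 2.1.** *The series $G(a,b_1,b_2):=\mathcal L\big[(-az)_\infty/(b_1z,b_2z)_\infty\big]$ satisfies*
$$G=(-b_1)_\infty\sum_{n\ge0}\frac{(-a/b_2)_n\,b_2^n\,q^{\binom n2}}{(q,-b_1)_n},\tag{2.1}$$
$$G=(-b_1,-b_2)_\infty\sum_{n\ge0}\frac{(b_1b_2/a)_n\,a^nq^{n(n-1)}}{(q,-b_1,-b_2)_n},\tag{2.2}$$
$$G=(-b_1,-a/b_1)_\infty\sum_{n\ge0}\frac{(b_1b_2/a)_n\,(-a/b_1)^n}{(q,-b_1)_n}\qquad(|a|<|b_1|),\tag{2.3}$$
$$G=(1+b_1+b_2)\,G(qa,qb_1,qb_2)+(a-qb_1b_2)\,G(q^2a,q^2b_1,q^2b_2).\tag{2.4}$$

*Proof.* For (2.1), expand $(-az)_\infty/(b_2z)_\infty$ by the $q$-binomial theorem and sum over the powers of $b_1$ by Euler's identity. Limiting cases of (III.4) and (III.3) in [GR] then give (2.2) and (2.3).

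If $\Pi$ is the product defining $G$, then $(1-b_1z)(1-b_2z)\Pi(z)=(1+az)\Pi(qz)$. Applying $\mathcal L$ and using $\mathcal L[zg(z)]=\mathcal L[g(qz)]$ gives (2.4). ∎

This yields the "if" part of Theorem 1.3, together with the products in Theorem 1.1.

- Type $(0,1)$ is Euler's identity. The listed series of types $(1,0)$ and $(0,2)$ are the Rogers–Ramanujan series in $q$ and $q^{1/2}$.
- By (2.2), $G(a,q,0)=(-q)_\infty(-a;q^2)_\infty$. By (2.1) with $b_1=0$, the other two series of type $(1,1)$ are the Göllnitz–Gordon series in $q^{1/2}$.
- If $\alpha-\beta_1-\beta_2\in\mathbb N_0$, then the sum in (2.2) terminates.
- For the last two series put $b_1=q=Q^2$ in (2.1). The sums are evaluated by Ramanujan's identities [AB, §4.2]:
$$\sum_{n\ge0}\frac{(-Q;Q^2)_nQ^{n^2+2jn}}{(Q^4;Q^4)_n}=\frac{(-Q;Q^2)_\infty}{(Q^2;Q^2)_\infty}\,(Q^{3-2j},Q^{3+2j},Q^6;Q^6)_\infty\qquad(j=0,1).$$

We next recall two consequences of Euler–Maclaurin summation (see [Mc, Za]). Let $q=e^{-\varepsilon}$, with $\varepsilon\to0$ in a closed subsector of $\operatorname{Re}\varepsilon>0$. For real $x$,
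$$-\log(zq^x)_\infty\sim\frac{\operatorname{Li}_2(z)}\varepsilon+\Big(x-\frac12\Big)\log(1-z)+\sum_{n\ge2}\frac{(-1)^nB_n(x)}{n!}\operatorname{Li}_{2-n}(z)\,\varepsilon^{n-1}.\tag{2.5}$$
This is uniform for bounded $z$ as long as the spirals $\{zq^u:u\ge0\}$ stay away from $1$. For $x\notin-\mathbb N_0$,
$$-\log(q^x)_\infty\sim\frac{\pi^2}{6\varepsilon}+\log\frac{\Gamma(x)\,\varepsilon^{x-1/2}}{\sqrt{2\pi}}+\sum_{n\ge1}\frac{B_nB_{n+1}(x)}{n\,(n+1)!}\,\varepsilon^n.\tag{2.6}$$

For a primitive $N$-th root of unity $\zeta$, put $D_\zeta(x):=\prod_{j=1}^{N-1}(1-\zeta^jx)^j$. If $N\ge5$ is prime, then pairing $j$ with $N-j$ shows that $D_\zeta(1)$ is an $N$-th power in $\mathbb Q(\zeta)$.

**Lemma 2.2.** *Let $f$ be given by (1.1), where $\nu$ has period $M$.*

1. *In every sector as above, $f(e^{-\varepsilon})\sim C\varepsilon^\kappa\exp\big(\Lambda/\varepsilon+\sum_{n\ge1}c_n\varepsilon^n\big)$, with $C\neq0$, $\Lambda\in\mathbb R$ and $\kappa,c_n\in\mathbb Q$.*
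2. *Let $N\equiv1\pmod M$ be a large prime and $\zeta$ a primitive $N$-th root of unity. As $\varepsilon\to0^+$, we have $f(\zeta e^{-\varepsilon})\sim C_\zeta\,\varepsilon^{\kappa'}e^{\Lambda/(N^2\varepsilon)}$, where $\kappa'\in\mathbb Q$ and $(C_\zeta/C)^{2MN}$ is an $N$-th power in $\mathbb Q(\zeta)^\times$.*

*Proof.* Part 1 follows from (2.6). It gives $\Lambda=\pi^2\bar\nu/6$, where $\bar\nu$ is the mean of $\nu$. It also shows that $C$ is a rational multiple of
$$C_0:=\prod_{b=1}^M\Big(\Gamma(b/M)\,M^{b/M-1/2}/\sqrt{2\pi}\Big)^{\nu(b)}.$$

For part 2, split the product into classes $a$ modulo $MN$, with $1\le a\le MN$. Use (2.6) if $N\mid a$ and (2.5) otherwise. Since $\nu(Nb)=\nu(b)$, we obtain the stated formula with $\kappa'=\sum_{b=1}^M\nu(b)(\frac bM-\frac12)$ and
$$C_\zeta=C_0\,N^{\kappa'}\rho(\zeta)\prod_{N\nmid a}(1-\zeta^a)^{\nu(a)\left(\frac a{MN}-\frac12\right)}.$$
Modulo $N$-th powers, the $2MN$-th power of the last product is $D_\zeta(1)^{2M\bar\nu}$. ∎

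## 3. Combinatorial arguments

We remove a $d$-modular triangle as in [ABM, §3].

**Lemma 3.1.** *Let $n_1,\dots,n_k$ be the integers in $[t,t+d)$ with $\mu(n_j)>1$. Then $f_{\mu,t}(q)=F(q^d)$, where $F$ is the staircase series with $\mu_j=\mu(n_j)$ and $\beta_j=n_j/d$.*

*Proof.* If $\lambda_1>\dots>\lambda_\ell$ is admissible, put $\lambda_i':=\lambda_i-d(\ell-i)$. This preserves residues and the smallest part, lowers the size by $d\binom\ell2$, and turns runs of difference $d$ into repeated parts. It is therefore a bijection onto the partitions with $\ell$ parts, all at least $t$, in which each $n$ occurs fewer than $\mu(n)$ times. These are generated by the coefficient of $z^\ell$ in $\prod_{n\ge t}P_{\mu(n)}(zq^n)$. ∎

*Proof of Theorem 1.1, assuming Theorem 1.3.* The exponents in Lemma 3.1 are positive and distinct, and any two differ by less than $1$. This removes the two sporadic series of type $(1,2)$. In the infinite family of that type, it forces $\alpha=\beta_1+\beta_2$ and $\beta_1,\beta_2<1$. The remaining entries give the table. ∎

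Now let $f$ be the generating function in Theorem 1.2, and fix $n$ larger than every element of $E$. Once the parts up to $n$ are chosen, the other parts form an arbitrary admissible partition subject to a lower bound $t>n$ when $\mu$ takes only the values $1,2,\infty$.

In general, a run may cross $n$. If it belongs to a class with $\mu<\infty$, its length is bounded, so we can include the whole run among the chosen parts. The other parts then exceed its top part by more than $d$, and are again arbitrary. In all cases we obtain a finite sum
$$f(q)=\sum_ip_i(q)\,F_i(q^d).\tag{3.1}$$
Here the $p_i$ are nonzero polynomials with nonnegative integer coefficients. The $F_i$ are staircase series with the same $\mu_j$, whose exponents $\beta_j\in\frac1d\mathbb Z$ are independent of $i$ modulo $1$.

After a dilation, any single staircase series also has the form (3.1).

## 4. Analytic arguments I: Roots of unity

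We show that if (3.1) is a periodic product, then its type is in (1.2). Replacing $q$ by a power and enlarging $d$, we may assume that the product is exactly of the form (1.1).

### 4.1. An integral representation

Let $q=e^{-\varepsilon}$. Termwise Gaussian integration gives
$$F(q)=\frac1{i\sqrt{2\pi\varepsilon}}\int e^{(v-\varepsilon/2)^2/(2\varepsilon)}\,\Pi(e^v)\,dv\tag{4.1}$$
for small $\varepsilon$, over any fixed vertical line in $\operatorname{Re}v<0$. By (2.5), the integrand is $e^{V(v)/\varepsilon}$ times an asymptotic power series in $\varepsilon$, where $z=e^v$ and
$$V(v):=\frac{v^2}2+W(z),\qquad W(z):=\sum_j\int_0^z\log P_{\mu_j}(u)\,\frac{du}u=\sum_j\Big(\operatorname{Li}_2(z)-\frac{\operatorname{Li}_2(z^{\mu_j})}{\mu_j}\Big).$$
Here and below, terms involving $z^{\mu_j}$ are omitted if $\mu_j=\infty$. The leading term of the power series is $z^{-1/2}\prod_jP_{\mu_j}(z)^{1/2-\beta_j}$.

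The real critical point of $V$ is $v_0=\log z_0$, where $z_0$ is the unique root in $(0,1)$ of
$$z\prod_jP_{\mu_j}(z)=1.\tag{4.2}$$
Put $K:=\mathbb Q(z_0)$ and $\Delta:=V''(v_0)$, a positive element of $K$. Since $|P_m(z)|\le P_m(|z|)$, we have
$$\operatorname{Re}V(v_0+i\varphi)\le V(v_0)-\varphi^2/2,$$
so Laplace's method applies on this line. For the series (3.1) it gives
$$f(e^{-\varepsilon/d})\sim Ce^{V(v_0)/\varepsilon},\qquad C>0,\quad C^{2d}\in K.\tag{4.3}$$

### 4.2. The critical point is totally real

Let $D$ be the Bloch–Wigner dilogarithm.

**Lemma 4.1.** *If $\operatorname{Im}z>0$ and $m\ge2$, then $D(z)>0$ and $D(z^m)<mD(z)$.*

*Proof.* As $D(1/\bar z)=D(z)$, we may take $z=e^{-y+i\theta}$ with $y\ge0$ and $0<\theta<\pi$. The Fourier expansion of $D$ gives
$$D(z)=\int_y^\infty u\,k(u,\theta)\,du,\qquad \partial_\theta^2D(z)=-k(y,\theta)+y\,\partial_yk(y,\theta),$$
where $k(u,\theta):=\sin\theta/(2\cosh u-2\cos\theta)$. Thus $D$ is positive, decreasing in $y$, and strictly concave in $\theta$. It vanishes at $\theta=0$ and $\theta=\pi$.

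If $\operatorname{Im}z^m\le0$ we are done. Otherwise $\psi:=\arg z^m\in(0,\pi)$ satisfies $\psi\le m\theta$ and $\pi-\psi\le m(\pi-\theta)$. Concavity then gives $D(z^m)\le D(e^{-y+i\psi})<mD(z)$. ∎

We use the following result [CGZ, Theorem 1.2 and §2.3]. Let $\eta=\sum n_i[X_i]$ lie in the Bloch group $B(K)$ of a number field $K$. Let $N$ be a sufficiently large prime, and $\xi$ a primitive $N$-th root of unity. Let $H$ be obtained from $K(\xi)$ by adjoining $N$-th roots of all elements of $K$. *If $\prod D_\xi(X_i^{1/N})^{n_i}$ is an $N$-th power in $H$, then $\eta\in N\,B(K)$.*

**Proposition 4.2.** *If the series (3.1) is a periodic product, then $z_0$ is totally real.*

*Proof.* Let $L$ be an even common multiple of the finite $\mu_j$, and put
$$\eta:=\sum_j\Big(L[z_0]-\frac L{\mu_j}[z_0^{\mu_j}]\Big).$$
By (4.2), its image under $[X]\mapsto X\wedge(1-X)$ is $L\,z_0\wedge z_0=0$. Hence $\eta\in B(K)$.

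Let $M$ be the period of the product, and let $N\equiv1\pmod{2dLM}$ be a large prime. Take a primitive $N$-th root of unity $\zeta$, and set
$$q=\zeta e^{-\varepsilon/d},\qquad \xi=\zeta^d,\qquad \vartheta=z_0^{1/N}.$$
We may write $\xi^{\binom n2}=\sum_{l\bmod N}g_l\,\xi^{ln}$ with $g_l\in\mathbb Q(\zeta)$. So each $F_i(q^d)$ is a combination of integrals (4.1), with $\Pi(\xi^le^v)$, formed in base $q^d$, in place of $\Pi(e^v)$.

For $|x|<1$, let $\mathcal D_\xi(x)$ be the branch of $D_\xi(x)^{1/N}$ with value $1$ at $0$. It satisfies
$$\mathcal D_\xi(\xi x)=\mathcal D_\xi(x)\,(1-x)\,(1-x^N)^{-1/N}.\tag{4.4}$$
Let $m$ be $1$ or a finite $\mu_j$, and let $b=d\beta_j$. Splitting into $N$ products and using (2.5), we find
$$\frac1{(z^mq^{mb};q^{md})_\infty}\sim\exp\Big(\frac{\operatorname{Li}_2(z^{mN})}{mN^2\varepsilon}\Big)\,(1-z^{mN})^{\frac{\beta_j}N-\frac12}\,\mathcal D_{\xi^m}(\zeta^{mb}z^m)\,(1+\cdots).$$
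The last factor is a power series in $\varepsilon$ over $\mathbb Q(\zeta)(z)$.

Every integral therefore has phase $V(Nv)/N^2$ and saddle point $z=\vartheta$. By (4.4), the leading amplitudes at $\vartheta$ agree up to factors in $H$. Laplace's method gives
$$f(q)\sim\omega\,e^{V(v_0)/(N^2\varepsilon)}\sum_{n\ge0}h_n\varepsilon^n,\qquad h_n\in H,$$
where
$$\omega:=(\vartheta\Delta)^{-1/2}\prod_jP_{\mu_j}(z_0)^{\frac12-\frac{\beta_j}N}\,\frac{\mathcal D_\xi(\vartheta)}{\mathcal D_{\xi^{\mu_j}}(\vartheta^{\mu_j})}.$$

By (4.3), the exponential is the same as in Lemma 2.2(2). So some $h_n$ is nonzero, and the first such coefficient gives $\omega\in C_\zeta H^\times$. By (4.3) and Lemma 2.2(2), $\omega^{2dLMN}$ is then an $N$-th power in $H$.

Since $D_{\xi^m}(x)^m\equiv D_\xi(x)$ modulo $N$-th powers, this number is congruent to the $2dM$-th power of
$$\prod_jD_\xi(\vartheta)^L\,D_\xi(\vartheta^{\mu_j})^{-L/\mu_j}.$$
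As $N\nmid2dM$, this product is itself an $N$-th power. Hence $\eta\in N\,B(K)$.

This holds for infinitely many primes $N$, and $B(K)$ is finitely generated, so $\eta$ is torsion. Therefore $\sum_j\big(D(z)-D(z^{\mu_j})/\mu_j\big)=0$ for every conjugate $z$ of $z_0$. By Lemma 4.1, no conjugate lies in the upper half-plane. ∎

### 4.3. Proof of Theorem 1.2

It remains to prove the following.

**Lemma 4.3.** *If $z_0$ is totally real, then every finite $\mu_j$ equals $2$, and the type is in (1.2).*

*Proof.* Let $m_1,\dots,m_r$ be the finite $\mu_j$, and let $s=k-r$. Then (4.2) reads
$$z\prod_{i=1}^rP_{m_i}(z)=(1-z)^s,\tag{4.5}$$
and the left side has degree $g:=1+\sum(m_i-1)$.

We first count real roots. The only one in $[-1,1]$ is $z_0$. A root $z>1$ requires $s>g$, and there is at most one, since $z\prod P_{m_i}(z)/(z-1)^s$ then decreases. A root $z=-u<-1$ requires $s<g$. Again there is at most one, since $u\prod(u^{m_i}-(-1)^{m_i})/(1+u)^{r+s}$ then increases.

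If $s=g$, then $z_0$ is rational, so $z_0=1/n$ and $\prod P_{m_i}(n)=(n-1)^s$. Zsigmondy's theorem forces $m_i=2$. The equation $(n+1)^r=(n-1)^{r+1}$ then gives $(r,n)=(0,2)$ or $(1,3)$. These are the types $(0,1)$ and $(1,2)$.

If $s\ne g$, then $z:=z_0$ is a quadratic unit. There are two cases, in which the absolute norms are as follows.

| | conjugate | $T$ | $1-z$ | $1+z$ | $P_3(z)$ | $1+z^2$ |
|---|---|---|---|---|---|---|
| (A) $s>g$ | $1/z$ | $1/z+z\ge3$ | $T-2$ | $T+2$ | $(T+1)^2$ | $T^2$ |
| (B) $s<g$ | $-1/z$ | $1/z-z\ge1$ | $T$ | $T$ | $T^2+3$ | $T^2+4$ |

If $m\mid m_i$, then by (4.5) every prime ideal dividing $P_m(z)$ divides $1-z$, and hence divides $m$. We use this to rule out $m_i>2$.

*Suppose a prime $p\ge5$ divides some $m_i$.* Expanding in powers of $z-1$ shows that $P_p(z)$ has the same valuation as $p$ at each of its prime factors. So its norm is at most $p^2$. In case (A) the norm is $z^{1-p}P_p(z)^2>p^2$. In case (B) it is $\sum_{j=0}^{p-1}z^{p-1-2j}>T^{p-1}$. Then $P_p(z)$ is not a unit, so $p\mid T$, and the norm again exceeds $p^2$.

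*Suppose $3$ divides some $m_i$.* In case (B), $T^2+3$ is not a power of $3$. In case (A), $T+1$ is a power of $3$, so $T-2$ is even. A prime above $2$ then divides $1-z$, and by (4.5) some $m_j$ is even. So $T+2$ is a power of $2$. This is impossible, because $8\nmid3^n+1$.

*Suppose $4$ divides some $m_i$.* In case (A), $T$ and $T+2$ cannot both be powers of $2$. In case (B), $T^2+4$ is a power of $2$, so $T=2$ and $z=\sqrt2-1$. Since $1+z^4=6z^2$, every $m_i$ is $2$ or $4$. Here $P_2(z)=\sqrt2$, $P_4(z)=4z$ and $1-z=\sqrt2z$. If $l\ge1$ of the $m_i$ equal $4$, then (4.5) gives $s=1+l=r+3l$, which is absurd.

Hence $z(1+z)^r=(1-z)^s$. In case (A), comparison with the conjugate equation gives $s=r+2$, and taking norms gives $(T+2)^r=(T-2)^{r+2}$. Either $r=0$, or $T-2$ and $T+2$ are both powers of $2$, so that $T=6$ and $r=4$. These are the types $(0,2)$ and $(4,6)$.

In case (B) with $T=1$, we have $1+z=z^{-1}$ and $1-z=z^2$, so the type is $(1,0)$. If $T\ge2$, then taking norms gives $r=s$. Thus $(1-z)/(1+z)=z^{1/r}$ is an algebraic integer, and its trace is $-4/T$. The values $T=2$ and $T=4$ give the types $(1,1)$ and $(3,3)$. ∎

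This proves Theorem 1.2, and reduces Theorem 1.3 to the types in (1.2).

## 5. Analytic arguments II: Expansions at $q=1$

### 5.1. Types $(3,3)$ and $(4,6)$

Here $W(z)=s\operatorname{Li}_2(z)-r\operatorname{Li}_2(-z)$. Let $\varepsilon\to0$ along the ray through $1+5i$. Then $\operatorname{Re}(V/\varepsilon)$ is a positive multiple of
$$h:=\operatorname{Re}V+5\operatorname{Im}V.$$
We find a critical point $v_1$ with $h(v_1)>h(v_0)$ and $F(e^{-\varepsilon})\sim C'e^{V(v_1)/\varepsilon}$, where $C'\ne0$. By (4.3) and Lemma 2.2(1), $F$ is then not a periodic product.

The function $V$ is continuous on $\operatorname{Re}v\le0$. Consider a contour in three pieces:

- $\mathcal C_1$ is the imaginary axis from $-i\infty$ to $-2\pi i$;
- $\mathcal C_2$ is an arc from $-2\pi i$ to $-\pi i$, chosen below;
- $\mathcal C_3$ is the polygonal path through $-\pi i$, $0$, $v_0$ and $v_0+i\infty$.

On $\mathcal C_3$ we have $\operatorname{Re}V\le W(1)$ and $\operatorname{Im}V\le0$. On the final ray, the second inequality holds because $\partial_\varphi\operatorname{Im}V(v_0+i\varphi)=\operatorname{Re}V'\le0$. So $h\le W(1)$ on $\mathcal C_3$, and in particular $h(v_0)\le W(1)$.

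*Type $(3,3)$.* Take $\mathcal C_2$ on the imaginary axis, and $v_1:=-3\pi i/2$. Then $V'(v_1)=0$ and $V''(v_1)=1+3i$. We have
$$\operatorname{Re}V(i\varphi)=\frac{3\pi^2}4-\frac{\varphi^2}2-\frac{3\pi}2\operatorname{dist}(\varphi,2\pi\mathbb Z),\qquad \partial_\varphi\operatorname{Im}V(i\varphi)=3\log\Big|\cot\frac\varphi2\Big|.$$
So on $\mathcal C_1\cup\mathcal C_2$, both $\operatorname{Re}V$ and $\operatorname{Im}V$ are maximal at $v_1$, the former only there. With Catalan's constant $\mathsf G=0.915\ldots$,
$$h(v_1)=-\frac{9\pi^2}8+30\,\mathsf G>16>W(1)=\frac{3\pi^2}4.$$

*Type $(4,6)$.* Take for $\mathcal C_2$ the curve $\operatorname{Im}V'=0$. With $v=x+i(\varphi-2\pi)$ and $0<\varphi<\pi$, its equation is
$$\varphi+4\arg(1+z)-6\arg(1-z)=2\pi.\tag{5.1}$$
The left side increases from $\varphi$ to $3\pi$ as $|z|$ goes from $0$ to $1$. So (5.1) defines a smooth graph $x=x(\varphi)<0$, and $x\to0$ at both ends.

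Put $w:=(1+z)/(1-z)$. Then $V''=3w-2/w$, and (5.1) gives $\pi/6<\arg w<\pi/2$. Thus $\pi/6<\arg V''<5\pi/6$. Since $V'$ is real on $\mathcal C_2$, it follows that $|x'|<\sqrt3$ and that $V'$ has negative derivative along $\mathcal C_2$.

Moreover, $V'$ runs from $+\infty$ to $-\infty$, and $dh/d\varphi=(x'+5)V'$. So $h$ has a unique, nondegenerate maximum on $\mathcal C_2$, at the zero $v_1$ of $V'$.

The point $z=e^{v_1}$ is the root of $z^4-z^3+4z^2-z+1$ in the upper half of the unit disc, namely $z\approx0.1100+0.5195i$. The power series of $W$ gives $V(v_1)\approx-11.02+8.23i$, so
$$h(v_1)>29>W(1)=\frac{4\pi^2}3.$$
On $\mathcal C_1$ we have $h\le W(1)$ between $-3\pi i$ and $-2\pi i$, where $\operatorname{Im}V\le0$. Below $-3\pi i$, the bound $|\operatorname{Im}\operatorname{Li}_2(e^{i\varphi})|<1.02$ gives $h\le-\frac92\pi^2+W(1)+51<20$.

In both cases $h$ has a unique, nondegenerate maximum on the contour at $v_1$, and decays quadratically at the ends. These properties persist if we push the contour slightly to the left outside a small disc about $v_1$. The expansion (2.5) holds uniformly on the resulting contour. This includes the disc in type $(3,3)$, because the spirals starting near $\pm i$ avoid $1$.

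Moving the line in (4.1) to this contour crosses no poles, and the leading amplitude does not vanish at $v_1$. The saddle point method now gives the claimed asymptotic formula.

### 5.2. Types $(1,0)$, $(1,1)$ and $(0,2)$

Replace the $j$-th of the parameters $q^{\alpha_i},q^{\beta_i}$ by $qe^{x_j}$. Laplace's method is uniform for small real $x$, and gives
$$\log F\sim\sum_{n\ge-1}\Phi_n(x)\,\varepsilon^n$$
with analytic coefficients. The saddle point solves $z\prod P_{\mu_j}(e^{x_j}z)=1$.

Let $w_j$ be the value of $uP_{\mu_j}'(u)/P_{\mu_j}(u)$ at $u=e^{x_j}z$, and put $\Delta(x):=1+\sum w_j$. The leading amplitude is $1$ at the saddle point, so $\Phi_0=-\frac12\log\Delta(x)$. Implicit differentiation gives
$$\partial_j^2\Phi_{-1}=w_j-\frac{w_j^2}\Delta,\qquad \partial_1\partial_2\Phi_{-1}=-\frac{w_1w_2}\Delta.$$
With $\partial:=\sum\partial_j$, we obtain at $x=0$
$$\partial^2\Phi_{-1}=1-\frac1\Delta,\qquad\partial\Delta=\frac{V'''(v_0)}\Delta,\qquad\partial^3\Phi_{-1}=\frac{V'''(v_0)}{\Delta^3}.$$

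We recover $F(\alpha;\beta)$ by taking $x=\varepsilon(1-\alpha,1-\beta)$. For $n\ge1$, the coefficient $c_n$ of $\varepsilon^n$ in $\log F$ is therefore a polynomial over $K$ in $1-\alpha$ and $1-\beta$. Its homogeneous part of degree $l$ is the degree $l$ Taylor term of $\Phi_{n-l}$.

Here $K$ is $\mathbb Q(\sqrt5)$ or $\mathbb Q(\sqrt2)$. Let $\delta_n$ be the coefficient of the square root in $c_n$. By Lemma 2.2(1), *$\delta_1$ and $\delta_2$ vanish whenever $F$ is a periodic product.* In particular, they vanish at the points listed in Theorem 1.3.

*Type $(1,0)$.* Since $\Delta=(5-\sqrt5)/2$ is irrational, $\delta_1$ has degree two in $\alpha$. Its only zeros are therefore $1$ and $2$.

*Type $(1,1)$.* Here $z_0=\sqrt2-1$, $\Delta=2$ and $V'''(v_0)=\sqrt2$. As $\partial_1\partial_2\Phi_{-1}=-z_0/4$ is irrational, $\delta_1$ is a nonzero quadratic. Its known zeros make it a multiple of
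$$(\beta-1)\Big(\alpha-\beta-\frac12\Big).$$
On the line $\alpha=\beta+\frac12$, the polynomial $\delta_2$ has degree three in $\beta$, because $\partial^3\Phi_{-1}=\sqrt2/8$. Its only zeros there are the known ones, $\beta=\frac12,1,\frac32$.

*Type $(0,2)$.* Here $\Delta=\sqrt5$ and $V'''(v_0)=2$ at $x=0$, and $(\partial_1-\partial_2)^2\Phi_{-1}=\Delta(x)-1$ on the diagonal. Also
$$\Delta(x)^2=(1+e^{x_1}+e^{x_2})^2-4e^{x_1+x_2},$$
so the derivatives of $\Phi_0$ at $0$ are rational.

Put $m=\beta_1+\beta_2-2$ and $n=\beta_1-\beta_2$. These facts and the symmetry in $\beta_1,\beta_2$ determine $\delta_1$ up to a constant, and $\delta_2$ up to an affine function of $m$. The known zeros $(m,n)=(\pm\frac12,\frac12)$ then give
$$\delta_1=\frac{5n^2-m^2-1}{40},\qquad\delta_2=-\frac{m\,(m^2+15n^2-4)}{600}.$$
A common zero with $m=0$ has $n^2=\frac15$, so it is not rational. All other common zeros have $m^2=n^2=\frac14$, as claimed.

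## 6. Analytic arguments III: Schur's type

Suppose that $F=F(\alpha;\beta_1,\beta_2)$ is a periodic product, and that
$$\gamma:=\beta_1+\beta_2-\alpha\notin-\mathbb N_0.$$
We must show that $F$ is one of the two sporadic series. Write
$$e(u):=e^{2\pi iu},\qquad q=e(\tau),\qquad \sigma:=-1/\tau,\qquad w:=e(\sigma/2),\qquad \tilde q:=w^2.$$

### 6.1. A factorized integral

Faddeev's quantum dilogarithm may be normalized as
$$S(u)=S(u;\tau):=\frac{(qe(u);q)_\infty}{(e(u/\tau);\tilde q)_\infty}\qquad(\operatorname{Im}\tau>0).$$
We use the following standard properties (see [AK, Appendix A]).

- It extends meromorphically to $\mathbb C\times(\mathbb C\setminus(-\infty,0])$.
- Its poles are at $\mathbb N_0+\mathbb N_0\tau$ and its zeros at $-\mathbb N-\mathbb N\tau$.
- As $u\to\infty$ in a direction above the cones of zeros and poles, $S(u)\to1$. In a direction below them, $S(u)$ is asymptotic to a constant times $e\big(-(u+\frac{1+\tau}2)^2/(2\tau)\big)$. Both statements are locally uniform in $\tau$.

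Put $u_1:=(\beta_1-1)\tau-\frac12$ and $u_2:=u_1-\gamma\tau$. For $m=0,1$, define
$$I_m(u):=\frac{S(u)S(u+u_1)}{S(u+u_2)}\,e\Big(\frac{u^2}{2\tau}+\Big(\beta_2-\frac12\Big)u-\frac{mu}\tau\Big),\qquad Z_m(\tau):=-\frac1{2\pi i}\int I_m(u)\,du.$$
The path runs from $-\frac14-i\infty$ to $-\frac14$, and then to infinity in the direction $e^{\pi i/4}$.

Let $\Omega$ be a sector in which $|\tau|$ and $|\arg\tau|$ are sufficiently small. For $\tau\in\Omega$, no pole meets the path, and $I_m$ has Gaussian decay at the upper end. At the lower end, $I_m$ is asymptotic to a multiple of $e(\kappa_mu)$, where
$$\kappa_m:=\alpha-\beta_1-1+\Big(m+\frac12\Big)\sigma,$$
and so it decays exponentially. Hence *$Z_m$ is holomorphic on $\Omega$*, which includes a segment of the real axis.

Now let $\tau\in\Omega$ with $\operatorname{Im}\tau>0$, and put
$$A:=e(\gamma)w^2,\qquad B:=e(\alpha-\beta_1)w,\qquad C:=e(\beta_1)w^3.$$
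With $y=e(u)$ and $\tilde y=e(\sigma(u+u_1))$, the definition of $S$ gives
$$\frac{I_m(u+\tau)}{I_m(u)}=\frac{q^{\beta_2}y\,(1+q^{\alpha-\beta_2}y)}{(1-qy)(1+q^{\beta_1}y)},\qquad\frac{I_m(u+1)}{I_m(u)}=\frac{B\tilde q^m(1-A\tilde y)}{(1-\tilde q\tilde y)(1-C\tilde y)}.\tag{6.1}$$

Write $u=X+Y\tau$ with $X,Y$ real. The first quotient tends to $0$ as $Y\to+\infty$, and to $e(\kappa_m\tau)$ as $Y\to-\infty$. The second tends to $0$ as $X\to-\infty$, and to $e(\kappa_m)=B\tilde q^m$ as $X\to+\infty$. All four limits are approached exponentially fast, and $|B\tilde q^m|<1$.

Remove small discs around the lattices of zeros and poles. Then (6.1) shows that $I_m$ decays exponentially for $Y\ge0$. It also shows that $I_m=O(|e(\kappa_mu)|)$ for $Y<0$ to the right of the path, which is again exponential decay. So we may close the path to the right.

The enclosed poles are simple and lie in $\mathbb N_0+\mathbb N_0\tau$ and $-u_1+\mathbb N_0+\mathbb N_0\tau$. By (6.1), the sum over each family factors, and we obtain
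$$Z_m=U\,\theta_m+U^*\,\theta_m^*.\tag{6.2}$$
Here $\theta_m$ is a power series in $w$ that converges for $|w|<1$, and
$$\theta_m^*=(e(\beta_1)w)^m\,\Psi(B\tilde q^m),\qquad\Psi(x):=\sum_{n\ge0}\frac{(A;\tilde q)_n\,x^n}{(\tilde q,C;\tilde q)_n}.$$
With $\varrho:=\operatorname{Res}_{u=0}S(u)$, and using (2.1), the other factors are
$$U=\varrho\,\frac{S(u_1)}{S(u_2)}\,\frac F{(-q^{\beta_1})_\infty},\qquad U^*=\varrho\,\frac{S(-u_1)}{S(-\gamma\tau)}\,e\Big(\frac{u_1^2}{2\tau}-\Big(\beta_2-\frac12\Big)u_1\Big)F^*,$$
where
$$F^*:=\sum_{n\ge0}\frac{(-1)^n(q^{1-\gamma})_n\,q^{\binom{n+1}2+(\beta_2-\beta_1)n}}{(q,-q^{2-\beta_1})_n}.$$

### 6.2. A periodicity argument

Let $\mathcal M$ be the field of meromorphic functions on $\Omega$. Let $\mathcal P$ be the field of meromorphic functions on the upper half-plane that have a positive integer period in $\sigma$. The region $\Omega$ is mapped into itself by $\sigma\mapsto\sigma-1$, and its integer translates in $\sigma$ cover the plane.

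**Lemma 6.1.** *We have $\theta_1^*/\theta_0^*\notin\mathcal M$.*

*Proof.* Otherwise $\Psi(B\tilde q)/\Psi(B)$ extends by periodicity to a meromorphic function of $w\in\mathbb C$. Its Taylor coefficients are integers of a cyclotomic field, and all of its conjugates are meromorphic in the unit disc. By the Borel–Dwork criterion [Dw], such a series is a rational function.

Take $(a,b_1,b_2)=(BC,-C,-AB)$, and put $G_n:=G(\tilde q^na,\tilde q^nb_1,\tilde q^nb_2)$ in base $\tilde q$. By (2.3),
$$1-\frac{\Psi(B\tilde q)}{\Psi(B)}=B(1-A)\,\frac{G_1}{G_0}.$$
So, by (2.4), every $G_n/G_0$ is rational in $w$. Choose a nonzero polynomial $g$ such that
$$Y_n:=g\,a^n\,\tilde q^{\binom{n-1}2}(A\tilde q;\tilde q)_{n-1}\,G_n/G_0$$
is a polynomial for $n=1,2$. Then (2.4) becomes
$$Y_{n+2}=-\big(1+(b_1+b_2)\tilde q^n\big)Y_{n+1}+a\tilde q^{n-1}(1-A\tilde q^n)\,Y_n.$$
The two coefficients have degrees at most $2n+3$ and $4n+4$ in $w$. Hence $Y_n$ is a polynomial of degree at most $n^2+O(1)$. But $Y_n$ is nonzero and divisible by $w^{n^2+n}$, a contradiction. ∎

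**Lemma 6.2.** *We have $U^*/U\in\mathcal P$.*

*Proof.* Let $\tau'$ be a positive rational multiple of $\tau$, and let $0<x<1$. Then
$$(e(x\tau');e(\tau'))_\infty=S((x-1)\tau';\tau')\,(e(x);e(-1/\tau'))_\infty.$$
Together with the transformation law of Dedekind's eta-function, this shows that every periodic product lies in $\mathcal M^\times\mathcal P^\times$. Since $F$ is one, $U=U_1U_2$ with $U_1\in\mathcal M^\times$ and $U_2\in\mathcal P^\times$.

Put $J_m:=Z_m/U_1\in\mathcal M$. By (6.2),
$$J_0\theta_1^*-J_1\theta_0^*=U_2(\theta_0\theta_1^*-\theta_1\theta_0^*)\in\mathcal P.$$
Let $\nabla$ be the backward difference in $\sigma$ by a common period of $U_2$ and $w$. Then $\theta_1^*\,\nabla J_0=\theta_0^*\,\nabla J_1$, and Lemma 6.1 forces $\nabla J_0=0$. Hence $U^*/U=(J_0/U_2-\theta_0)/\theta_0^*$ is periodic. ∎

### 6.3. Proof of Theorem 1.3

By (2.2), $F=(-q^{\beta_1},-q^{\beta_2})_\infty R$, where
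$$R:=\sum_{n\ge0}\frac{(q^\gamma)_n\,q^{n(n-1)+\alpha n}}{(q,-q^{\beta_1},-q^{\beta_2})_n}.$$
Removing explicit factors in $\mathcal P$ from $U^*/U$, we find that
$$\Xi:=\Xi_0\,\frac{F^*}R\in\mathcal P,\qquad\text{where}\quad\Xi_0:=\frac{q^{(\beta_1-1)(\beta_1/2-\beta_2)}\,(-q^{2-\beta_1},-q^{\beta_1-\gamma})_\infty}{S(-\gamma\tau)\,(-q^{\beta_1},-q^{\beta_2})_\infty}.$$

Let $\varepsilon=2\pi i/\sigma\to0$ with $|\arg\varepsilon|\le\pi/4$. In this sector $|q^n/(1+q^n)|\le1/\sqrt2$. So from some index on, uniformly in $\varepsilon$, the ratios of consecutive terms in $R$ and $F^*$ have modulus less than $3/4$. Both series may therefore be expanded termwise in $\varepsilon$. Their limits are $(4/3)^\gamma$ and $(3/2)^{\gamma-1}$.

Furthermore,
$$S(-\gamma\tau)=\frac{(q^{1-\gamma})_\infty}{(e(-\gamma);\tilde q)_\infty}\quad(\gamma\notin\mathbb Z),\qquad S(-\gamma\tau)=\frac{\tau\,(q^{1-\gamma})_{\gamma-1}(q)_\infty}{(\tilde q;\tilde q)_\infty}\quad(\gamma\in\mathbb N).$$
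In either case (2.5) and (2.6) give
$$\Xi\sim C'\,\varepsilon^{1/2-\gamma}\exp\Big(\frac{\pi^2}{6\varepsilon}+\sum_{n\ge1}\delta_n\varepsilon^n\Big),\qquad C'\ne0.$$
Comparing this expansion at $\sigma$ and at its translate by a period, we conclude that $\gamma=\frac12$ and that every $\delta_n$ vanishes.

It remains to compute $\delta_1$ and $\delta_2$ for $\gamma=\frac12$. Put $x=\beta_1-1$ and $y=\beta_2-1$. For $\Xi_0$ we use (2.5) and (2.6). The terms in $\varepsilon$ and $\varepsilon^2$ are $\frac14B_2(c)\varepsilon-\frac1{24}B_3(c)\varepsilon^2$ for $\log(-q^c)_\infty$, and $-\frac1{48}\varepsilon$ for $\log(q^{1/2})_\infty$.

For $R$ and $F^*$ we expand each factor by
$$\log\frac{1-e^{-u}}u=-\frac u2+\frac{u^2}{24}+O(u^4),\qquad\log\frac{1+e^{-u}}2=-\frac u2+\frac{u^2}8+O(u^4).$$
The limiting summands are $\binom{2n}n16^{-n}$ and $\binom{2n}n(-8)^{-n}$. Their first four normalized factorial moments are $\pm\frac16,\ \frac1{12},\ \pm\frac5{72},\ \frac{35}{432}$, with the upper sign for $R$. This gives the following coefficients.

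| | $\varepsilon$ | $\varepsilon^2$ |
|---|---|---|
| $\log\Xi_0$ | $-\frac{x^2-4xy+y^2+y}4-\frac1{24}$ | $\frac{x^3+y^3}{24}+\frac{y^2}{16}+\frac{5x}{96}+\frac y{48}$ |
| $\log F^*$ | $\frac{1-4x+8y}{48}$ | $\frac1{72}-\frac x{32}+\frac{x^2}{144}+\frac{xy}{18}-\frac{y^2}{18}$ |
| $\log R$ | $-\frac{1+x+y}{12}$ | $\frac1{72}+\frac{x+y}{32}+\frac{x^2+y^2}{144}+\frac{xy}{18}$ |

Therefore
$$\delta_1=-\frac14\Big(x^2-4xy+y^2-\frac14\Big),\qquad\delta_2=\frac{x+y}{24}\Big(x^2-xy+y^2-\frac14\Big).$$
If $x+y=0$, then $\delta_1=0$ gives $x^2=\frac1{24}$, which has no rational solution. Otherwise both quadratics vanish, so $xy=0$ and the other variable is $\pm\frac12$.

Since $\alpha=\beta_1+\beta_2-\frac12$, we obtain $(\alpha;\beta)=(1;\frac12,1)$ or $(2;1,\frac32)$. This completes the proof of Theorem 1.3, and hence of Theorem 1.1. ∎

## 7. Further questions

1. For a general excluded set $E$, Theorem 1.2 restricts the type but does not list the identities. Is there one of type $(4,6)$? The argument of Section 5.1 shows that the leading amplitude of (3.1) would have to vanish at the roots of $z^4-z^3+4z^2-z+1$. In Göllnitz's big theorem, excluding $1$ and $3$ produces the corresponding factor $1+z^2$.

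2. The generating functions treated here are staircase series because the period of $\mu$ divides the gap. It would be interesting to classify the products when it does not, or when the gap depends on both residues as in Capparelli's identities.
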